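# A SHORT CONSTRUCTION OF MODULAR SYMBOLS FOR MAASS WAVE FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu. Manin showed that every period-like function determines a finitely additive function on rational segments, its modular symbol. In sec. 1 we prove this theorem by defining the measure of a set as a single finite sum over a Stern–Brocot partition. No chains of segments have to be compared. In sec. 2 we give a short proof of Manin's Hecke identity for these symbols, and correct the formula for the Maass $L$-series that he deduced from it.

## §0. Introduction

**0.1. Period-like functions and modular symbols.** Fix $s\in\mathbf C$, and let $\mathcal F_0$ be the space of holomorphic functions on $\mathbf C'=\mathbf C\setminus(-\infty,0]$. Following Lewis and Zagier [LZ], call $\psi\in\mathcal F_0$ *period-like* if
$$
\psi(z)=\psi(z+1)+(z+1)^{-2s}\,\psi\Big(\frac z{z+1}\Big). \tag{0.1}
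$$
The main examples are the period functions of Maass cusp forms.

The modular symbols of [Ma] rest on Theorem 1.5.1 of that paper. (Numbering and quotations refer to its arXiv text.) The theorem says that the prescription
$$
\Big(-\frac dc,\,-\frac ba\Big)\ \longmapsto\ (cz+d)^{-2s}\,\psi\Big(\frac{az+b}{cz+d}\Big),\qquad a,b,c,d\in\mathbf Z_{\ge0},\quad ad-bc=1,
$$
extends uniquely to a finitely additive function on rational segments that vanishes on the positive half-line. We prove it below for all $s$ and all period-like $\psi$.

**0.2. Earlier proofs.** In [Ma], two cusps are joined by a chain of primitive segments obtained from continued fractions, and the prescribed values are added along the chain. The difficulty is to show that the sum does not depend on the chain. For this, [Ma] refers to Theorem 1.8 of Manin and Marcolli [MaMar], which contracts an arbitrary primitive loop by four kinds of elementary moves, in an induction with four cases. (That proof was designed to cover non-commutative values as well.)

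Hilgert, Mayer and Movasati ([HiMaMo], Proposition 2.6) reduce any monotone chain to a minimal one by deleting mediants. Preferred chains are also constructed from Farey sequences in [Müh2]. Another route passes through the presentation of $PSL(2,\mathbf Z)$ and its cohomology: see [MaMar], sec. 2.4, and [BLZ].

**0.3. Subdivision instead of reduction.** We subdivide the whole negative half-line at once, by inserting all mediants $n$ times. These partitions form one increasing sequence, and a set is measured by adding up the cells that it contains. The only thing to check is that the sum is unchanged when $n$ is replaced by $n+1$, and this is equation (0.1).

The ingredients are classical. The partitions are those of Stern and Brocot ([GKP], sec. 4.5). The passage from cells to sets is the one used for Mazur's $p$-adic distributions [MazSD], and for boundary measures of trees (see [UA] for the Farey tree). The closest earlier work is [HiMaMo], together with sec. 5 of [MaMar], where pseudo-measures are reinterpreted as currents on a tree. The contribution of this note is to use subdivision as the construction itself. This removes the continued fractions, the chains and their moves, and the presentation of the modular group. Section 1 relies on no outside result.

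**0.4. Maass $L$-series.** The other theorem of [Ma], Theorem 2.2, writes the $L$-series of a Maass eigenform as a sum of modular symbols over rational numbers. As printed it is false, because two dilations of the variable have been lost. In sec. 2, which is not needed for sec. 1, we prove the correct formula and disprove the printed one.

## §1. The pseudo-measure of a period-like function

**1.1. Preliminaries I: slash operators.** For a matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive determinant put, with the principal branch,
$$
(\varphi|g)(z):=(\det g)^s(cz+d)^{-2s}\varphi(gz). \tag{1.1}
$$
Let $S\subset SL(2,\mathbf Z)$ be the semigroup of matrices with non-negative entries. For $g\in S$, both $gz$ and $cz+d$ lie in $\mathbf C'$ when $z$ does, so (1.1) preserves $\mathcal F_0$. The rule $(\varphi|g)|h=\varphi|gh$ is clear for $z>0$, where all automorphy factors are positive. Hence it holds on $\mathbf C'$. Equation (0.1) reads
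$$
\psi=\psi|T+\psi|T',\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad T'=\begin{pmatrix}1&0\\1&1\end{pmatrix}. \tag{1.2}
$$

**1.2. Preliminaries II: partitions.** Let $\mathcal B$ be the Boolean algebra of subsets of $\mathbf P^1(\mathbf R)$ generated by the segments with ends in $\mathbf P^1(\mathbf Q)$. As in [Ma], the measure of a segment is not to depend on whether it contains its ends. In other words, rational points have measure zero.

The *left primitive segments* are
$$
I_g:=g^{-1}\big((-\infty,0)\big)=\Big(-\frac dc,\,-\frac ba\Big),\qquad g\in S,
$$
where $-1/0=-\infty$. The point $-1$ cuts $(-\infty,0)$ into $I_T$ and $I_{T'}$. Applying $g^{-1}$ to this decomposition, and $|g$ to (1.2), we get
$$
I_g=I_{Tg}\sqcup\{g^{-1}(-1)\}\sqcup I_{T'g},\qquad \psi|g=\psi|Tg+\psi|T'g. \tag{1.3}
$$

Let $S_n$ be the set of products of $n$ factors, each equal to $T$ or $T'$, with $S_0=\{1\}$. By (1.3) and induction, these products give $2^n$ disjoint open segments $I_g$, the *cells of level $n$*. The cells fill $(-\infty,0)$ except for finitely many rational *division points*. A division point remains one at all higher levels.

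**1.2.1. Lemma.** *(a) Every $g\in S$ belongs to some $S_n$.*

*(b) Every negative rational number is a division point at all sufficiently high levels.*

**Proof.** (a) Suppose that neither row of $g$ is entrywise $\ge$ the other. The case $a<c$, $d<b$ would give a negative determinant, so $a>c$ and $d>b$. Then $1=ad-bc\ge1+b+c$, and $g=1$. Thus if $g\ne1$, we can subtract one row from the other and write $g=Tg'$ or $g=T'g'$, where $g'\in S$ has a smaller sum of entries. Induction finishes the proof.

(b) For coprime $p,q\ge1$, choose $a\ge1$, $b\ge0$ with $ap-bq=1$. Then $-p/q$ is the left end of $I_g$ for $g=\left(\begin{smallmatrix}a&b\\q&p\end{smallmatrix}\right)$, and $I_g$ is a cell by (a). ∎

**1.3. Theorem** ([Ma], Theorem 1.5.1). *Let $\psi$ be period-like. There is a unique finitely additive function $\mu:\mathcal B\to\mathcal F_0$ that takes the value $\psi|g$ on $I_g$ for every $g\in S$ and vanishes on all rational segments in $(0,\infty)$.*

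**Proof.** *Existence.* Call $n$ *admissible* for $A\in\mathcal B$ if each cell of level $n$ is either contained in $A$ or disjoint from it. The boundary of $A$ consists of finitely many rational points, so by Lemma 1.2.1(b) all large $n$ are admissible. For an admissible $n$, put
$$
\mu(A):=\sum_{g\in S_n,\ I_g\subset A}\psi|g\ \in\ \mathcal F_0. \tag{1.4}
$$
If $n$ is admissible, then so is $n+1$. Passing to $n+1$ replaces each term $\psi|g$ by $\psi|Tg+\psi|T'g$, which by (1.3) changes nothing. Hence $\mu$ is well defined.

Additivity follows by computing the measures of two disjoint sets with the same $n$. For a point, or a segment in $(0,\infty)$, the sum is empty. Finally, any $g\in S$ lies in some $S_n$ by Lemma 1.2.1(a). This $n$ is admissible for $I_g$, and the sum has the single term $\psi|g$.

*Uniqueness.* The set $A$ is the disjoint union of the cells occurring in (1.4), finitely many rational points, and finitely many rational segments in $(0,\infty)$. So the conditions of the theorem force (1.4). ∎

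As usual, for $-\infty\le\alpha\le\beta\le0$ we write $\mu(\alpha,\beta)$ for the measure of the segment with these ends, and put $\mu(\beta,\alpha)=-\mu(\alpha,\beta)$.

**1.4. Modularity.** Let $h\in S$, and let $A\in\mathcal B$ lie in $(-\infty,0)$. Up to a finite set, $h^{-1}A$ is the disjoint union of the segments $h^{-1}I_g=I_{gh}$, with $g$ as in (1.4). Therefore
$$
\mu(h^{-1}A)=\mu(A)|h,
$$
which is formula (1.17) of [Ma].

**1.5. Remark.** The proof works for any function $w$ from $S$ to an abelian group such that $w(g)=w(Tg)+w(T'g)$. It therefore also reproves the extension theorem [MaMar], 1.8, on which [Ma] relies.

Indeed, given a pre-measure $\widetilde\mu$ on $\mathbf P^1(\mathbf R)$, take $w^\pm(g)=\widetilde\mu(\pm d/c,\pm b/a)$, and let $\mu^\pm$ be the resulting measures. Put $F(\pm x)=\mu^\pm(-\infty,-x)$ for rational $0\le x\le\infty$. The two definitions agree at $0$ and at $\infty$. No primitive segment has finite ends of strictly opposite signs, so $F(\beta)-F(\alpha)$ is the required extension.

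## §2. Maass $L$-series and modular symbols

**2.1. Maass eigenforms.** Let
$$
u(x+iy)=\sqrt y\,\sum_{n\ne0}A_nK_{s-1/2}(2\pi|n|y)\,e^{2\pi inx}
$$
be a non-zero Maass cusp form for $SL(2,\mathbf Z)$. It is well known that $\operatorname{Re}s=1/2$. On the upper half-plane $H$ put
$$
f(z):=\sum_{n>0}n^{s-1/2}A_ne^{2\pi inz},\qquad \psi:=f-f|\sigma,\qquad \sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
We use the following result of [LZ] (Ch. I, Theorem 1 and formula (1.8)). The function $\psi$ extends to a non-zero period-like function, the *period function* of $u$, and in each sector $|\arg z|\le\pi-\varepsilon$ it satisfies
$$
|\psi(z)|\le C_\varepsilon\min(1,|z|^{-1})\le C_\varepsilon|z|^{-1/2}. \tag{2.1}
$$
Let $\mu$ be its pseudo-measure.

Let $X_m$ be the set of integer matrices $\left(\begin{smallmatrix}a&-b\\0&d\end{smallmatrix}\right)$ with $ad=m$ and $0\le b<d$. Assume that $\sum_{h\in X_m}u(hz)=\lambda_mu(z)$ for all $m\ge1$, and put $L_u(\rho)=\sum_m\lambda_mm^{-\rho}$. Since $u$ is bounded, $|\lambda_m|\le\sum_{d|m}d$.

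Each term of the sum (1.4) for $\mu(-\infty,\beta)$ is holomorphic on $\mathbf C\setminus(-\infty,\beta]$, because $az+b$ and $cz+d$ are positive for $z>\beta$. Hence
$$
\Phi_q:=\sum_{\substack{0\le p<q\\(p,q)=1}}\mu(-\infty,-p/q)\,\Big|\begin{pmatrix}1&-p\\0&q\end{pmatrix}
$$
belongs to $\mathcal F_0$. Note that $\Phi_1=\psi$.

**2.2. Theorem.** *For all $m\ge1$,*
$$
\lambda_m\psi=\sum_{h\in X_m}\mu(-\infty,h(0))\,|\,h. \tag{2.2}
$$
*For $z\in\mathbf C'$ and $\operatorname{Re}\rho>2$ we have, with absolute convergence,*
$$
\psi(z)L_u(\rho)=\sum_{a,e,q\ge1}\frac{\Phi_q(az/e)}{a^{\rho-s}\,e^{\rho+s}\,q^{\rho}}. \tag{2.3}
$$

Identity (2.2) is formula (2.8) of [Ma], where it is proved by integrating a closed 1-form; see also [Müh2], sec. 5.1. We use $f$ instead. Steps 2 and 3 below follow the method of Choie and Zagier [ChZ], which Mühlenbruch applied to Maass forms in [Müh1].

**Proof.** Let $\mathcal G$ be the set of integer matrices of positive determinant with either $c>0$, or $c=0<d$. For such a matrix and $z\in H$, we have $\arg(cz+d)\in[0,\pi)$. A sum of two such arguments that is congruent modulo $2\pi$ to a third one equals it. Hence $(\varphi|g)|h=\varphi|gh$ on $H$ whenever $g,h,gh\in\mathcal G$.

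*Step 1.* For $\alpha\in\mathbf P^1(\mathbf Q)$, choose $\gamma\in SL(2,\mathbf Z)\cap\mathcal G$ with $\gamma(\alpha)=\infty$, and put $f_\alpha:=f|\gamma$. Two choices of $\gamma$ differ by a power of $T$ on the left, so $f_\alpha$ is well defined, and $f_\infty=f$.

For $g\in S$, both $g$ and $\sigma g$ lie in $\mathcal G$. Therefore $\psi|g=f_{g^{-1}(\infty)}-f_{g^{-1}(0)}$. The sum (1.4) telescopes, and on $H$ we obtain
$$
\mu(-\infty,\beta)=f-f_\beta\qquad(\beta\in\mathbf Q,\ \beta\le0). \tag{2.4}
$$

*Step 2.* Comparing Fourier coefficients in the eigenvalue equation for $u$ gives
$$
\sqrt m\sum_{a|(m,n)}A_{mn/a^2}=\lambda_mA_n\qquad(n\ge1).
$$
Summing over $b$ in $\sum_{h\in X_m}f|h$, we find that its $n$-th Fourier coefficient is $n^{s-1/2}$ times the same left-hand side. Thus $\sum_{h\in X_m}f|h=\lambda_mf$.

*Step 3.* The set $X_m$ represents the orbits of $SL(2,\mathbf Z)$, acting on the left, on integer matrices of determinant $m$. So we can write $h\sigma=\gamma h'$, where $\gamma\in SL(2,\mathbf Z)$ and $h\mapsto h'$ permutes $X_m$.

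The lower left entry of $h\sigma$ is positive, hence so is that of $\gamma$. Moreover, $\gamma(h'(0))=h\sigma(0)=\infty$. It follows that $(f|h)|\sigma=f_{h'(0)}|h'$. By Step 2,
$$
\lambda_m\psi=\sum_{h\in X_m}f|h-\sum_{h\in X_m}(f|h)|\sigma=\sum_{h\in X_m}(f-f_{h(0)})|h.
$$
In view of (2.4), this is (2.2) on $H$, and hence on $\mathbf C'$.

*Step 4.* For $t>0$ put $(D_t\varphi)(z):=t^s\varphi(tz)$, so that $D_tD_{t'}=D_{tt'}$. In (2.2), write $b=ep$ and $d=eq$ with $e=\gcd(b,d)$. We get
$$
\lambda_m\psi=\sum_{aeq=m}D_{a/e}\Phi_q. \tag{2.5}
$$
Multiplying by $m^{-\rho}$ and summing over $m$ gives (2.3), once absolute convergence is known.

Möbius inversion in $a$ and in $e$ turns (2.5) into
$$
\Phi_q=\sum_{aem=q}\operatorname{möb}(a)\operatorname{möb}(e)\,\lambda_m\,D_{a/e}\psi. \tag{2.6}
$$
By (2.1), $|D_t\psi(z)|\le C_\varepsilon|z|^{-1/2}$ for all $t>0$. Hence $|D_t\Phi_q(z)|\le C_\varepsilon|z|^{-1/2}\sum_{aem=q}|\lambda_m|$. So the series (2.3) is majorized by $C_\varepsilon|z|^{-1/2}\zeta(r)^5\zeta(r-1)$, where $r=\operatorname{Re}\rho$. ∎

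**2.3. The printed formula.** In our notation, Theorem 2.2 of [Ma] asserts that
$$
\psi(z)L_u(\rho)=\zeta(\rho-s)\zeta(\rho+s)\sum_{q\ge1}q^{-\rho}\Phi_q(z). \tag{2.7}
$$
This is (2.3) with $z$ in place of $az/e$. The dilation is lost after formula (2.10) of [Ma], where the slash operators of diagonal matrices are treated as scalars.

**2.3.1. Proposition.** *Identity (2.7) fails for every non-zero Maass cusp eigenform.*

**Proof.** Suppose that it holds. Comparing its coefficient of $2^{-\rho}$ with (2.5), we get
$$
D_2\psi+D_{1/2}\psi=(2^s+2^{-s})\,\psi.
$$
Fix $x>0$ and put $y_n=D_{2^n}\psi(x)$ for $n\in\mathbf Z$. Then $y_{n+1}+y_{n-1}=(2^s+2^{-s})y_n$, so $y_n=A\,2^{ns}+B\,2^{-ns}$ for some constants $A,B$. By (2.1) this two-sided sequence is bounded. Since $|2^s|=\sqrt2$, we must have $A=B=0$. Thus $\psi$ vanishes on $(0,\infty)$, a contradiction. ∎

**2.4. Recovering the zeta factors.** The Mellin transform $\widehat\varphi(w):=\int_0^\infty\varphi(x)x^{w-1}dx$ does turn $D_t$ into a scalar, namely $t^{s-w}$. It yields a valid identity of the shape intended in (2.7).

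**2.4.1. Corollary.** *For $\operatorname{Re}w=1/2$ and $\operatorname{Re}\rho>2$,*
$$
\widehat\psi(w)\,L_u(\rho)=\zeta(\rho-s+w)\,\zeta(\rho+s-w)\sum_{q\ge1}q^{-\rho}\,\widehat\Phi_q(w),
$$
*and $\widehat\psi(w)\ne0$ outside a discrete set of $w$.*

**Proof.** By (2.1), the integral $\widehat\psi(w)$ converges absolutely and is holomorphic for $0<\operatorname{Re}w<1$. It is not identically zero, because $\psi\ne0$. By (2.6), the integrals $\widehat\Phi_q(w)$ converge as well. Take the Mellin transform of (2.5), multiply by $m^{-\rho}$, and sum over $m$. Since $|t^{s-w}|=1$, the series is majorized by $|\widehat\psi(w)|\,\zeta(r)^5\zeta(r-1)$, as in Step 4. ∎
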